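\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\psibar}{\overline\psi}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\begin{center}
{\LARGE Gradient flows in three dimensions\\[2mm]
for all local couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An $A$-function is a function of the couplings whose gradient, taken with a
positive definite metric, gives the $\beta$-functions. Its existence to all
orders was recently established for marginal couplings. We show that, for a
general Chern-Simons theory with scalars and fermions in three dimensions, it
exists on the whole space of relevant, marginal and irrelevant couplings, to
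all orders in perturbation theory and with a symmetric metric. We also obtain
the sphere free energy at the weakly coupled fixed points of an abelian model
to order $1/k^4$, and test the result against supersymmetric localisation.
\end{abstract}

\section{Introduction}

The space of theories on which the renormalisation group (RG) acts has one
co-ordinate for each local interaction, and only finitely many of these
co-ordinates are marginal. The $c$-theorem\cite{Zam} and its proposed
extension to higher dimensions\cite{Cardy} suggest that the flow on this space
is irreversible. The strongest form of this idea, due to Wallace and
Zia\cite{WZ}, is that
\begin{equation}
\pa_IA=G_{IJ}\beta^J
\label{grad}
\end{equation}
with $G_{IJ}$ symmetric and positive definite, so that
$\mu\,dA/d\mu=G_{IJ}\beta^I\beta^J\ge0$. In four dimensions the local RG
gives such an equation for the marginal couplings, but with a tensor which
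need not be symmetric\cite{Osb}. In three dimensions the quantity which
decreases between fixed points is the free energy $F=-\ln|Z_{S^3}|$
\cite{JKPS,KPS,CH}.

Jack, Jones and Poole\cite{JJP} solved Eq.~\eqref{grad} at two loops for
several three-dimensional theories, and verified its predictions for some
four-loop terms. They suggested that it holds to all orders, and left open the
relation of $A$ to $F$. Higher-order evidence appears in
Refs.~\cite{JP,GJPS,JO}. Very recently Benfatto, Pannell and
Stergiou\cite{BPS}, and independently Reehorst\cite{Ree}, derived
Eq.~\eqref{grad} to all orders from a conformal Ward identity on the sphere,
with $A$ given by the free energy at fixed points. Ref.~\cite{BPS} treats
perturbations of a conformal theory in any dimension. Ref.~\cite{Ree} gives
detailed constructions for scalar and Yukawa theories, and excludes
Chern-Simons theories with matter from its scope.

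In both works the flow is that of the marginal, or nearly marginal, couplings.
Relevant sources are auxiliary quantities to be eliminated, and irrelevant
couplings do not appear. One cannot remove this restriction by enlarging the
range of the index $I$. For an operator of dimension $\Delta$ in three
dimensions, the leading metric derived from the free energy is a positive
multiple of $-\Gamma(\frac52-\Delta)/\Gamma(4-\Delta)$ (Eq.~(3.29) of
Ref.~\cite{BPS}). This is negative for mass terms, singular at
$\Delta=\frac52,\frac72,\ldots$, and zero at $\Delta=4,5,\ldots$.

In this paper we prove the gradient property without the restriction. Take a
Chern-Simons theory with any compact gauge group and any scalar and fermion
content, and include every gauge-invariant local interaction. Let $g^I$ be the
marginal couplings, $c^\alpha$ all the others, and $X^K$ the RG vector field
on the space with co-ordinates $(g^I,c^\alpha)$. We show that
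\begin{equation}
\pa_K{\cal A}={\cal G}_{KL}X^L,\qquad {\cal G}_{KL}={\cal G}_{LK},
\label{main}
\end{equation}
\emph{to all orders in $g$, $c$ and the inverse level $1/k$, where ${\cal G}$
is positive definite and ${\cal A}=F$ at the weakly coupled fixed points.} As
usual\cite{Osb}, $X$ differs from the conventional $\beta$-function by an
infinitesimal field transformation, specified below. The new ingredient is a
Ward identity for operators placed at the two poles of the sphere. It shows
that the anomalous dimension matrices are self-adjoint up to multiples of the
marginal $\beta$-functions.

All our statements concern formal power series, and a symmetric matrix of
series is called positive definite if its constant term is. Like
Ref.~\cite{BPS}, we take the local RG as given. That is, we use the standard
property that the theory may be renormalised on curved space, with
$x$-dependent couplings, by local and covariant counterterms obeying power
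counting. It enters through Eqs.~\eqref{lrg}, \eqref{anom} and \eqref{lrgop}.

We begin with the marginal couplings, where we adapt the argument of
Refs.~\cite{BPS,Ree} to Chern-Simons theories, and apply the result in
Section~3 to the abelian model of Ref.~\cite{JJP}. The new Ward identity is
derived in Section~4, and Eq.~\eqref{main} in Section~5.

\section{The marginal case}

With real scalars and Majorana fermions, the general Euclidean Lagrangian with
dimensionless couplings is
\begin{align}
L={}&L_{\rm CS}+\tfrac12(D_\mu\phi_i)^2+\tfrac1{16}R\,\phi_i\phi_i
+\tfrac12\psibar_a\gamma^\mu D_\mu\psi_a\nonumber\\
&+\tfrac14Y_{abij}\psibar_a\psi_b\phi_i\phi_j
+\tfrac1{6!}h_{ijklmn}\phi_i\phi_j\phi_k\phi_l\phi_m\phi_n .
\label{lag}
\end{align}
The $g^I$ are the independent components of the gauge-invariant tensors $Y$
and $h$. The levels in $L_{\rm CS}$ are non-degenerate and scale with a common
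factor $k$. They do not run\cite{KP} and cannot be made to depend on $x$, so
we treat $1/k$ as a further expansion parameter. By ``zero coupling'' we mean
$g=1/k=0$. On $S^3$ the trivial connection is isolated and the matter fields
have no zero modes. Hence $F$ is a well-defined series, apart from a multiple
of $\ln|k|$.

We now let $g^I$ depend on $x$ and introduce a metric $\gamma_{\mu\nu}$, a
background gauge field $a_\mu$ for the flavour group, and sources $M^r$ for
the gauge-invariant operators $\phi\phi$. In a mass-independent scheme $Z$ is
invariant under diffeomorphisms. The local RG equation\cite{Osb,Nak} states
that under
\begin{align}
\delta_\sigma\gamma_{\mu\nu}={}&2\sigma\gamma_{\mu\nu},\qquad
\delta_\sigma g^I=\sigma B^I,\qquad
\delta_\sigma a_\mu=\sigma\rho_ID_\mu g^I,\nonumber\\
\delta_\sigma M={}&\sigma\bigl(\Lambda_1M+\eta R+\delta_ID^2g^I
+\epsilon_{IJ}D^\mu g^ID_\mu g^J\bigr)
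+\theta_I\pa^\mu\sigma D_\mu g^I+\tau\nabla^2\sigma
\label{lrg}
\end{align}
it changes only by the parity-odd anomaly
\begin{equation}
\delta_\sigma\ln Z=\int\!\sqrt\gamma\,\sigma\,\epsilon^{\mu\nu\rho}
\bigl(\Omega_{IJK}D_\mu g^ID_\nu g^JD_\rho g^K
+f_{\mu\nu}\!\cdot\Omega_ID_\rho g^I\bigr),
\label{anom}
\end{equation}
where $f$ is the field strength of $a$. All coefficients are series in $g$ and
$1/k$, with $\Lambda_1=-2$ and $\eta=\tau=0$ at zero coupling. The vector
$B^I=\beta^I-(\upsilon g)^I$ is the $\beta$-function corrected by the flavour
rotation $\upsilon$ which removes the divergence of a current from the trace
of the energy-momentum tensor. Power counting allows no other source to be
generated.

On the unit sphere let $y=\cos\vartheta$, with $\vartheta$ the polar angle, so
that $\nabla_\mu\nabla_\nu y=-y\gamma_{\mu\nu}$. The Lie derivative along
$\xi^\mu=\nabla^\mu y$ changes the metric by $-2y\gamma_{\mu\nu}$. The
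combination $\cK={\cal L}_\xi+\delta_{\sigma=y}$ therefore leaves the metric
fixed and acts only on the other sources. In particular
$\cK g^I=yB^I+\nabla y\cdot\nabla g^I$. For constant $g$ and $M$, with $a=0$,
\begin{equation}
\cK g^I=yB^I,\qquad \cK a_\mu=0,\qquad \cK M^r=yb^r,\qquad
b=\Lambda_1M+6\eta-3\tau .
\label{Kconst}
\end{equation}

Write $q^P=(g^I,M^r)$, and let $F(q)$ be the free energy for constant sources.
By rotational symmetry its second variation along a spherical harmonic of
degree $l$, normalised to unit mean square, is a symmetric matrix
$\chi^{(l)}_{PQ}$, with $\chi^{(0)}_{PQ}=\pa_P\pa_QF$. For a free operator
with two-point function $C/s^{2\Delta}$, where $s$ is the chordal distance,
one has (see for instance Ref.~\cite{BPS})
\begin{equation}
\chi^{(l)}=-\frac{4\pi^4}{l+1}\,C\quad(\Delta=1),\qquad
\chi^{(l)}=-\frac{\pi^4}{6}\,l(l+1)(l+2)\,C\quad(\Delta=3).
\label{free}
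\end{equation}
These values are not affected by contact terms, since there is no local term
of dimension three quadratic in $g$ and $M$. The blocks $\chi^{(l)}_{rs}$ are
thus invertible as series. As $\langle\phi\phi\rangle=0$ in the free theory,
the equation $\pa_rF=0$ has a unique series solution $M=M_*(g)$. We set
$\hat F(g)=F(g,M_*(g))$ and
\begin{equation}
\hat\chi^{(l)}_{IJ}=\chi^{(l)}_{IJ}
-\chi^{(l)}_{Ir}\bigl(\chi^{(l)\,-1}\bigr)^{rs}\chi^{(l)}_{sJ}
\quad\hbox{at }M=M_*,
\end{equation}
where the inverse is that of the $rs$ block. Then
$\hat\chi^{(0)}_{IJ}=\pa_I\pa_J\hat F$.

Consider the sources $q^P+u^Py$, with $M=M_*$ and $a=0$. The anomaly vanishes,
because $f=0$ and all gradients are parallel, and so $\cK F=0$. We expand this
to first order in $u$. The term $\cK a_\mu$ is of first order and multiplies
the expectation value of a current, which is zero by symmetry. The first-order
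part of $\cK M$ multiplies $\pa_rF=0$. Using $\int(\nabla y)^2=3\int y^2$, the
coefficients of $u^r$ and $u^I$ give
\begin{equation}
\chi^{(1)}_{rJ}B^J+\chi^{(1)}_{rs}b^s=0,\qquad
\chi^{(1)}_{IJ}B^J+\chi^{(1)}_{Is}b^s+3\pa_I\hat F+\pa_IB^J\pa_J\hat F=0 .
\label{two}
\end{equation}
Eliminating $b$, and writing
$\pa_IB^J\pa_J\hat F=\pa_I(B^J\pa_J\hat F)-\hat\chi^{(0)}_{IJ}B^J$, we find
\begin{equation}
\pa_IA=G_{IJ}B^J,\qquad A=\hat F+\tfrac13B^J\pa_J\hat F,\qquad
G_{IJ}=\tfrac13\bigl(\hat\chi^{(0)}_{IJ}-\hat\chi^{(1)}_{IJ}\bigr).
\label{marg}
\end{equation}
This is the formula of Ref.~\cite{BPS}. We see that it is unaffected by the
anomaly in Eq.~\eqref{anom}, and does not require $g=0$ to be a fixed point,
which at finite $k$ it generally is not.

At a zero of $B$, Eq.~\eqref{two} gives $b=0$. This determines $M$ uniquely,
and by Eq.~\eqref{Kconst} it is the condition for conformal invariance on the
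sphere. Hence $A$ is the free energy of the fixed point.

At zero coupling the operator sourced by $g^I$ is a Wick monomial, plus
possibly terms in $R\phi\phi$ and $\nabla^2\phi\phi$ which cancel from
$\hat\chi^{(l)}$. Eq.~\eqref{free} then gives $G_{IJ}=\frac13\pi^4C_{IJ}$,
where $C_{IJ}/x^6$ is the free two-point function, as in Ref.~\cite{KPS}. With
propagators $1/(4\pi|x|)$ and $\gamma\cdot x/(4\pi|x|^3)$,
\begin{equation}
G_{IJ}\,dg^Idg^J\Big|_0=\frac{\pi^4}{3}
\left[\frac{dY\!\cdot dY}{2(4\pi)^4}+\frac{dh\cdot dh}{6!\,(4\pi)^6}\right]
=\frac1{1536}\left[dY\!\cdot dY+\frac{dh\cdot dh}{90\,(8\pi)^2}\right],
\label{Gzero}
\end{equation}
which is positive definite. The ratio of the two terms is the constant
$\lambda=\frac1{90}$, which was extracted in Ref.~\cite{JJP} from a four-loop
calculation.

\section{Two-loop results}

Since Eq.~\eqref{Gzero} fixes the scale of $A$, two-loop $\beta$-functions
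determine differences of free energies. If one of the fixed points has
$\cN=2$ supersymmetry, they determine the free energies themselves. We carry
this out for the $U(1)_k$ theory with $n$ complex scalars and $n$ Dirac
fermions of unit charge\cite{AGK,JJP}. Its interactions are a sextic term and
\begin{equation}
\frac{2\pi}{k}\Bigl[x_1\psibar_i\psi_i\phi_j^*\phi_j
+x_2\psibar_i\psi_j\phi_j^*\phi_i
+\tfrac14x_3\bigl(\psibar_i\psi_j^*\phi_i\phi_j+\hbox{h.c.}\bigr)\Bigr],
\end{equation}
in the sign conventions of Ref.~\cite{JJP}. The two-loop flow given there may
be written as\footnote{We have integrated Eq.~(2.2) of Ref.~\cite{JJP} afresh.
Our terms in $x_3^2$ and $x_2$ differ from those printed in its Eq.~(2.4). The
overall factor is $(4\pi)^{-2}$ times that Eq.~(2.2), as follows by comparing
the $x_1^3$ term with the general result of Ref.~\cite{SSSU}.}
\begin{equation}
T\,\mu\frac{dx}{d\mu}=\frac1{4k^2}\frac{\pa P}{\pa x},\qquad
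T=\begin{pmatrix}n&1&0\\1&n&0\\0&0&\frac14(n+1)\end{pmatrix},
\end{equation}
where
\begin{align}
P={}&\tfrac16(4n+3)(nx_1^4+4x_1^3x_2)+\tfrac13(4n^2+9n+8)x_1^2x_2^2
+\tfrac13(3n^2+8n+3)x_1x_2^3\nonumber\\
&+\tfrac16(n^2+3n+3)x_2^4+\tfrac1{96}(n+1)^2x_3^4\nonumber\\
&+\tfrac1{12}(n+1)\bigl[(4n+9)(x_1^2+x_2^2)+(9n+17)x_1x_2\bigr]x_3^2\nonumber\\
&+(1-n^2)x_2^3+\tfrac14(n+1)\bigl[2x_1+(n+1)x_2\bigr]x_3^2
-\tfrac13(20n+31)(nx_1^2+2x_1x_2)\nonumber\\
&-\tfrac13(8n^2+31n+12)x_2^2-\tfrac1{12}(n+1)(2n-5)x_3^2
-8(n+2)(nx_1+x_2).
\end{align}
Wick's theorem gives $C=2nT/(4\pi)^4$ for the three Yukawa operators, and so
$G=nT/384$ at zero coupling.

Assign weight one to $Y$ and $1/k$, and weight two to $h$. Then $B$ starts at
weight three for $Y$ and at weight four for $h$, so $h$ first enters $A$ at
weight six. Parity reverses $Y$ and $k$, and excludes terms of odd weight.
Therefore
\begin{equation}
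A=A_0(k)+\frac{\pi^2n}{384k^4}\,P(x)+O(k^{-6}).
\label{AP}
\end{equation}

To find $A_0$ we use the $\cN=2$ point\cite{GY}, which is at $x=(1,2,0)$ and
has
\begin{equation}
P(1,2,0)=-\tfrac16(100n^2+379n+304).
\label{Ptwo}
\end{equation}
Its partition function is\cite{KWY,Jaf}
\begin{equation}
Z=\int ds\,\exp\bigl[i\pi ks^2+n\ell(\tfrac12+\nu+is)\bigr],\qquad
\ell'(z)=-\pi z\cot\pi z,\quad\ell(\tfrac12)=-\tfrac12\ln2,
\end{equation}
where the $R$-charge $\frac12-\nu$ extremises $|Z|$. Write
$n\ell(\frac12+w)=-\frac n2\ln2+\sum v_jw^j$, so that
\begin{equation}
(v_2,v_3,v_4,v_5,v_6,v_8)=n\Bigl(\frac{\pi^2}4,\frac{\pi^2}3,
\frac{\pi^4}{24},\frac{\pi^4}{15},\frac{\pi^6}{90},\frac{17\pi^8}{5040}\Bigr).
\end{equation}
The variable $is$ is Gaussian with variance $t=1/(2\pi ik)$, and only even
powers of $t$ contribute to $\ln|Z|$. For $\nu=O(t^2)$,
\begin{align}
\ln|Z|={}&-\tfrac12\ln|k|-\tfrac n2\ln2+(v_2^2+3v_4)t^2+v_2\nu^2
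+(12v_2v_3+15v_5)\nu t^2\nonumber\\
&+\bigl(2v_2^4+36v_2^2v_4+90v_2v_6+45v_2v_3^2+48v_4^2+105v_3v_5
+105v_8\bigr)t^4+O(t^6).
\label{lnZ}
\end{align}
The extremum is at $\nu=(n+1)/(2k^2)$. The terms in $F$ involving $v_3$ and
$v_5$ then add up to
\begin{equation}
-\frac{\pi^2n(3n^2+4n-12)}{192k^4}.
\label{odd}
\end{equation}
Combining Eqs.~\eqref{AP}, \eqref{Ptwo} and \eqref{lnZ}, any fixed point whose
Yukawa couplings tend to $x$ at large $k$ has
\begin{align}
F={}&\tfrac12\ln|k|+\tfrac n2\ln2+\frac{\pi^2n(n+2)}{64k^2}
-\frac{\pi^4n(3n^3+36n^2+128n+136)}{6144k^4}\nonumber\\
&+\frac{\pi^2n}{384k^4}\Bigl[P(x)+\tfrac16(64n^2+331n+448)\Bigr]+O(k^{-6}).
\label{Fall}
\end{align}
Corrections to $x$ do not contribute at this order, since $P$ is stationary.
No supersymmetry is needed at the fixed point in question, and to our
knowledge the result is new.

There is an independent test. The $\cN=3$ theory with one
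hypermultiplet\cite{GY} belongs to this family for $n=2$, with $SU(2)_R$
playing the part of the flavour group. Its couplings are $x=(3,-4,4)$, and one
may check that $P$ is stationary there. Since $P(3,-4,4)=-\frac{683}3$ and
$P(1,2,0)=-\frac{731}3$, Eq.~\eqref{AP} predicts
\begin{equation}
F_{\cN=3}-F_{\cN=2}=\frac{2\pi^2}{384k^4}\times16=\frac{\pi^2}{12k^4}.
\end{equation}
On the other hand the $\cN=3$ integrand contains
$\ell(\frac12+is)+\ell(\frac12-is)$, in which the odd $v_j$ cancel. The
difference obtained from localisation is therefore minus Eq.~\eqref{odd} at
$n=2$, which is again $\pi^2/(12k^4)$.

\section{Composite operators}

We turn to operators of arbitrary classical dimension $D$. Let $\cV_D$ be the
space of Hermitian gauge-invariant scalar operators of this dimension, modulo
the equations of motion. The gauge field equation expresses the field strength
in terms of matter currents. A basis can thus be built from $\phi$, $\psi$ and
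their covariant derivatives. At zero coupling it corresponds to the
gauge-invariant spinless states of energy $D$ of the free theory on $S^2$, so
$\cV_D$ is finite-dimensional. We write $O_v$ for the renormalised operator
labelled by $v\in\cV_D$, and choose all bases to be flavour covariant.

Total derivatives do not define couplings, and we must separate them off. For
$D\ne3$ we write
\begin{equation}
\cV_D=\cT_D\oplus\cP_D ,
\end{equation}
where $\cT_D$ is spanned by divergences $\pa_\mu V^\mu$ which are independent
in the free theory, and $\cP_D$ corresponds to the free scalar
primaries\cite{HLMM}. We need to know that $\cT_D$ is closed under
renormalisation. This could fail only if $V^\mu$ mixed with a vector which is
conserved at zero coupling but not otherwise.

Now a long conformal multiplet is generated freely by the derivatives, so any
conserved vector in it is a curl $\epsilon^{\mu\nu\rho}\pa_\nu U_\rho$. The
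only short multiplets containing vectors are those of a spin-one current
$J_\mu$ and of a free scalar. In these the only vectors which are not curls
are $J_\mu$ and $\pa_\mu\phi$, whose divergences have $D=3$ and $D=\frac52$.
For all other $D$, a basis of vectors of dimension $D-1$ is given by the
$V^\mu$ together with curls of renormalised operators. The latter are
identically conserved, and so $\cT_D$ is closed. For $D=\frac52$ we have simply
$\cT_D=0$.\footnote{This case arises only if there are gauge-singlet scalars.
Then $\pa^2\phi$ is eliminated by the equation of motion, instead of being
dropped. This changes the flow by an infinitesimal shift of $\phi$, just as
$B$ differs from $\beta$ by a rotation.}

The local RG equation for a composite operator takes the form
\begin{equation}
\delta_\sigma O_v=-\sigma\,O_{(3+\Lambda_D)v}+L_\sigma v,\qquad v\in\cV_D .
\label{lrgop}
\end{equation}
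This means that the variation of a correlation function at separated points
under Eq.~\eqref{lrg} is the sum of these insertions. Here $\Lambda_D$ is
$D-3$ plus the flat-space anomalous dimension matrix, corrected by the same
rotation $\upsilon$ as $B$. The term $L_\sigma v$ is a sum of operators of
dimension less than $D$, possibly tensors or the identity. Their coefficients
are linear in $\sigma$ and are local covariant expressions in the metric and
sources. Eq.~\eqref{lrgop} is the general form allowed by power counting, and
we shall not need to know $L_\sigma$. It involves only single insertions, so
the complications of higher orders in irrelevant sources\cite{ST} do not
arise. Since $\Lambda_D$ preserves $\cT_D$ it induces a matrix on
$\cP_D\simeq\cV_D/\cT_D$, which we denote by the same symbol.

We claim that for each $D\ne3$ there are a real symmetric positive definite
matrix $H_D$ and antisymmetric matrices $S_{D,I}$ on $\cP_D$, all series in
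$g$ and $1/k$, such that
\begin{equation}
H_D\Lambda_D-\Lambda_D^{\,T}H_D=B^IS_{D,I}.
\label{self}
\end{equation}

To prove this, place the theory on the unit sphere with constant $g$, with
$a=0$, and with $M=\Lambda_1^{-1}(3\tau-6\eta)$, so that $b=0$ in
Eq.~\eqref{Kconst}. Let $x_\pm$ be the poles, at which $y=\pm1$. On the
finite-dimensional space $\cV=\bigoplus_{D'\le D}\cV_{D'}$, which includes the
identity operator, define
\begin{equation}
H(u,v)=\langle O_u(x_+)\,O_v(x_-)\rangle .
\end{equation}
This form is symmetric, because a rotation exchanges the poles. It is real,
because complex conjugation combined with a reflection is a symmetry of the
theory. At zero coupling $H(v,v)$ is the squared norm of the state created by
$O_v(x_-)$ on the equator. If $v$ has a non-zero component in $\cV_{D'}$ and
none of higher dimension, this state has a non-zero component of energy $D'$.
Hence $H$ is positive definite.

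We now apply $\cK$ to this correlation function, and evaluate the result in
two ways. First, by Eq.~\eqref{Kconst}, the only source which changes is $g$.
The variation is therefore $B^IS_I(u,v)$, where
\begin{equation}
S_I(u,v)=\int d^3x\;y(x)\,\frac{\delta}{\delta g^I(x)}
\langle O_u(x_+)\,O_v(x_-)\rangle .
\end{equation}
This is the derivative of a renormalised correlation function along a smooth
variation of the couplings, so it is finite at each order. It is
antisymmetric, since the rotation exchanging the poles reverses $y$.

Second, we use diffeomorphism invariance and Eq.~\eqref{lrgop}. The vector
$\xi$ vanishes at the poles, so the diffeomorphism does not act on the
insertions. The background and $y$ are both invariant under the rotations
which fix $x_+$. The coefficients in $L_yv$ at $x_+$ are thus invariant
tensors, and only scalar operators appear. It follows that
\begin{equation}
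\delta_yO_v(x_+)=-O_{\Gamma v}(x_+)
\end{equation}
for a linear map $\Gamma$ of $\cV$ to itself. This map is block triangular
with respect to dimension, with diagonal blocks $3+\Lambda_{D'}$. Exchanging
the poles, and using the linearity of Eq.~\eqref{lrgop} in $\sigma$, we also
have $\delta_yO_v(x_-)=+O_{\Gamma v}(x_-)$. Equating the two evaluations gives
\begin{equation}
H(u,\Gamma v)-H(\Gamma u,v)=B^IS_I(u,v).
\label{pole}
\end{equation}

It remains to remove the lower-dimensional operators and the total
derivatives. The subspace $\cU=\cT_D\oplus\bigoplus_{D'<D}\cV_{D'}$ is
preserved by $\Gamma$. The restriction of $H$ to $\cU$ is positive definite,
and hence invertible as a series. For each $p\in\cP_D$ there is then a unique
$\hat p\in p+\cU$ with $H(\hat p,\cU)=0$. Set
\begin{equation}
H_D(p,q)=H(\hat p,\hat q),\qquad S_{D,I}(p,q)=S_I(\hat p,\hat q).
\end{equation}
The form $H_D$ is symmetric and positive definite. Since
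$\Gamma\hat q\in(3+\Lambda_D)q+\cU$, we have
$H(\hat p,\Gamma\hat q)=H_D(p,(3+\Lambda_D)q)$. Eq.~\eqref{pole} with
$u=\hat p$ and $v=\hat q$ is therefore Eq.~\eqref{self}.

Two limits of this result are familiar. At a fixed point it is the Hermiticity
of the dilatation operator, and at lowest order in the couplings the same
Hermiticity is a standard tool\cite{KWP}. Eq.~\eqref{self} holds at every
order and for arbitrary couplings, including theories with no fixed point at
all. Conformal Ward identities with $\beta$-function corrections have also
long been used in QCD\cite{BM}. There they determine the mixing with total
derivatives, whereas Eq.~\eqref{self} constrains the mixing which remains when
total derivatives are dropped.

Eq.~\eqref{self} relates different loop orders. In the ungauged theory, a
graph of weight $w$ which mixes an operator with $n_1$ fields into one with
$n_2$ fields has $w+\frac12(n_1-n_2)$ loops. An entry of $\Lambda_D$ and its
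transpose, taken at the same weight, thus differ by $n_1-n_2$ loops.

For example, $\cP_2$ consists of the operators
$\frac12m_{ab}\psibar_a\psi_b$ and
$\frac1{4!}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l$. At zero coupling $H_2$ is
proportional to $m\cdot m+\lambda\cdot\lambda/[24(4\pi)^2]$. The off-diagonal
block of $H_2$ has weight at least two, so at weight three it does not
contribute to Eq.~\eqref{self}, and neither does the right-hand side. Define
\begin{equation}
\Theta=\lambda_{ijkl}\tr\bigl(mY_{ij}Y_{kp}Y_{lp}+mY_{ip}Y_{jk}Y_{lp}\bigr),
\end{equation}
where the trace is over fermion flavours. The two-loop mixing is
$\lambda\cdot\Lambda_2m=-12\,\Theta/(4\pi)^2$, and Eq.~\eqref{self} then
requires the four-loop mixing to be
$m\cdot\Lambda_2\lambda=-\frac12\Theta/(4\pi)^4$. Both values agree with those
obtained by the dummy field method from Ref.~\cite{SSSU}. This is the
counterpart of the relation between two and four loops found in
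Ref.~\cite{JJP}. For $D>3$, Eq.~\eqref{self} constrains quantities which are
not contained in the marginal $\beta$-functions.

\section{General theory}

We can now treat the general effective Lagrangian in flat space,
\begin{equation}
L+\sum_\alpha\mu^{3-D_\alpha}c^\alpha O_\alpha ,
\end{equation}
where $L$ is given by Eq.~\eqref{lag} and the $O_\alpha$ run over bases of
$\cP_D$ for all $D\ne3$. The levels still do not run. Indeed, a counterterm
containing $g$ or $c$ must remain gauge invariant when these depend on $x$,
which excludes the Chern-Simons form.

Assign degree $d_\alpha=3-D_\alpha$ to $c^\alpha$ and degree $d_I=0$ to $g^I$.
In a mass-independent scheme each component $X^K$ of the flow is homogeneous
of degree $d_K$. Hence
\begin{equation}
X^I=B^I(g)+O(c^2),\qquad X^\alpha=(\Lambda c)^\alpha+O(c^2),
\label{X}
\end{equation}
where $\Lambda=\bigoplus_D\Lambda_D$. We shall use nothing about the
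non-linear terms except their homogeneity. In particular, it does not matter
which field redefinitions are used to remove redundant operators at that
order.

Let $H=\bigoplus_DH_D$ and $S_I=\bigoplus_DS_{D,I}$ from now on. Our
$A$-function is
\begin{equation}
{\cal A}(g,c)=A(g)+\tfrac12c^TQ(g)\,c,\qquad
Q=\tfrac12\bigl(H\Lambda+\Lambda^TH\bigr),
\label{Afull}
\end{equation}
with $A$ given by Eq.~\eqref{marg}. As a first approximation to the metric
take ${\cal G}^0=G\oplus H$, and let
\begin{equation}
\omega_K=\pa_K{\cal A}-{\cal G}^0_{KL}X^L
\end{equation}
be the error. By Eq.~\eqref{self} we have $Q=H\Lambda-\frac12B^IS_I$.
Eqs.~\eqref{marg} and \eqref{X} then give
\begin{equation}
\omega_I=O(c^2),\qquad
\omega_\alpha=-\tfrac12B^I(S_Ic)_\alpha+O(c^2).
\label{omega}
\end{equation}
Thus every component of $\omega$ is a quadratic form, with series
coefficients, in the quantities $w^K=(B^I,c^\alpha)$.

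Next we express the $w^K$ in terms of the $X^K$. We have $X^K=E^K{}_Lw^L$,
where
\begin{equation}
E^I{}_J=\delta^I_J,\qquad E^\alpha{}_J=0,\qquad
E^K{}_\beta=\int_0^1dt\,(\pa_\beta X^K)(g,tc).
\end{equation}
At $c=0$ this matrix is $1\oplus\Lambda$. It is invertible there, since the
constant term of $\Lambda_D$ is $D-3\ne0$. The full matrix $E$ is then
inverted by a geometric series in $c$, and $w=E^{-1}X$. Consequently
\begin{equation}
\omega_K=W_{K,LN}X^LX^N
\label{W}
\end{equation}
for some series $W_{K,LN}$, which we take symmetric in $L$ and $N$.

Finally, define
\begin{equation}
{\cal G}_{KL}={\cal G}^0_{KL}
+\bigl(W_{K,LN}+W_{L,KN}-W_{N,KL}\bigr)X^N .
\label{Gfull}
\end{equation}
This is symmetric in $K$ and $L$. On contracting with $X^L$, the second and
third terms in the bracket cancel, and the first gives $\omega_K$. Therefore
\begin{equation}
{\cal G}_{KL}X^L={\cal G}^0_{KL}X^L+\omega_K=\pa_K{\cal A},
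\end{equation}
which is Eq.~\eqref{main}.

Although there are infinitely many couplings, all these sums are well defined.
There are finitely many couplings of each degree, and the entries of $E$ and
$E^{-1}$ are homogeneous of degree $d_K-d_L$. A given monomial in $c$
therefore occurs in only finitely many $X^K$, and in only finitely many
entries of any row or column of $E^{\pm1}$. It also has finitely many
divisors. Each monomial thus receives finitely many contributions in every sum
above.

The correction in Eq.~\eqref{Gfull} vanishes wherever $X=0$. The constant term
of ${\cal G}$ is therefore block diagonal, with the positive definite blocks
given by Eq.~\eqref{Gzero} and by the free $H_D$. Since $w=E^{-1}X$, the
weakly coupled fixed points are exactly the points with $c=0$ and $B=0$, and
there ${\cal A}=A=F$. This completes the proof.\footnote{The step from
Eq.~\eqref{W} to Eq.~\eqref{Gfull} is the usual solution for Christoffel
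symbols. For finite-dimensional flows with a non-degenerate critical point, a
related criterion for the existence of a metric is given in Ref.~\cite{BrM}.}

The argument also has a converse. Suppose a vector field of the form
\eqref{X} satisfies Eq.~\eqref{main} with some symmetric positive definite
metric. Setting $c=0$ gives a gradient formula for $B$. Differentiating first
with respect to $c^\beta$ gives
\begin{equation}
\pa_\alpha\pa_\beta{\cal A}={\cal G}_{\alpha\gamma}\Lambda^\gamma{}_\beta
+(\pa_\beta{\cal G}_{\alpha J})B^J\qquad\hbox{at }c=0 .
\end{equation}
The antisymmetric part of each diagonal block of this equation has the form of
Eq.~\eqref{self}. Hence the flow of all the couplings is a gradient flow
\emph{if and only if} the marginal flow is a gradient flow and
Eq.~\eqref{self} holds for every $D\ne3$. There are no further integrability
conditions on the terms non-linear in $c$.

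Eq.~\eqref{main} is covariant under changes of co-ordinates. It also restricts
to any submanifold tangent to $X$, with the induced metric. In particular it
holds on the finite-dimensional space of all renormalisable and
super-renormalisable couplings, and on any subspace defined by a symmetry
which the scheme respects.

\section{Conclusions}

We have shown that the RG flow of a general three-dimensional Chern-Simons
theory with scalars and fermions is a gradient flow on the space of all its
local couplings, to all orders in perturbation theory. For the marginal
couplings this is the all-orders statement suggested in Ref.~\cite{JJP}, and
it follows from the method of Refs.~\cite{BPS,Ree}. The extension to masses
and irrelevant couplings rests on the new identity \eqref{self}, which we have
shown to be both necessary and sufficient. As an application of the marginal
formula we obtained the free energy \eqref{Fall}, and confirmed it at the
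$\cN=3$ point.

The result has the limitations of its setting. We have assumed the local RG
and have not constructed a regularisation. We make no claim about convergence,
or about fixed points reached when the dimensionless ratios $c^\alpha$ are of
order one. For $c\ne0$ the function ${\cal A}$ is not the sphere free energy,
which, as noted in the introduction, does not give a positive metric in those
directions.

It would be interesting to test Eq.~\eqref{self} at an order where its
right-hand side contributes. The four-loop results of Ref.~\cite{SSSU} should
allow this for the mass operators. Finally, the argument of Sections~4 and~5
makes little use of three dimensions. We expect it to extend to
four-dimensional effective theories, where it would relate the higher-loop
anomalous dimensions of operators with different numbers of fields.

\end{document}
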